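# Massive neutrinos in stable $f(R)$ cosmology: exact degeneracies and the minimal departure from General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within $\Lambda$CDM, distance measurements push the total neutrino mass $\Sigma$ below the minimum of $0.06$ eV set by oscillations. Exponential $f(R)$ gravity was recently found to relax the limit only to $\Sigma<0.029$ eV (68% C.L.). We study analytically the whole class of stable $f(R)$ theories, for the same probes: cosmic chronometers, DESI DR2 BAO, supernovae and the CMB acoustic scale. For every $\Sigma\le0.15$ eV we construct a stable theory whose $\chi^2$ is exactly that of $\Lambda$CDM with massless neutrinos, so that both mass orderings are accommodated. The DESI $w_0w_a$CDM history is also reproduced, with up to $0.06$ eV of additional mass. A maximum principle for the redshift–distance relation gives an asymptotically sharp lower bound on the value of $|f_{R0}|$ that the degeneracy with $\Lambda$CDM requires, and excludes it for $\Sigma\ge0.5$ eV. Compensating an extra mass $\Delta\Sigma$ in the single BAO distance at $z=0.934$ already requires $|f_{R0}|\ge0.14\,\Delta\Sigma/\text{eV}$. Stable $f(R)$ gravity can therefore remove the neutrino mass tension at the background level, but the models that screen the Milky Way cannot.

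## I. Introduction

The $\Lambda$ cold dark matter ($\Lambda$CDM) model, built on General Relativity (GR), accounts with few parameters for the cosmic microwave background (CMB), baryon acoustic oscillations (BAO) and Type Ia supernovae (SNe Ia). Recent measurements have nevertheless put it under strain. The local value of the Hubble constant exceeds the one inferred from the CMB [1,2]. The Dark Energy Spectroscopic Instrument (DESI) favors an evolving dark energy, usually described by the $w_0w_a$CDM parameterization [3,4].

A further difficulty concerns the total neutrino mass $\Sigma\equiv\sum m_\nu$. Oscillations require $\Sigma\gtrsim0.06$ eV for the normal ordering and $\Sigma\gtrsim0.10$ eV for the inverted one. DESI and CMB data give $\Sigma<0.064$ eV (95% C.L.) in $\Lambda$CDM, with a posterior that peaks at zero. The limit becomes $0.163$ eV in $w_0w_a$CDM [5]. Much of this tension is geometric. At fixed CMB acoustic scale, massive neutrinos lengthen the BAO distances, whereas DESI finds them short [5,6].

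It is natural to ask whether $f(R)$ gravity [7,8] can provide the missing compensation. Its enhanced growth of structure is known to offset neutrino free streaming [9–11], and related degeneracies occur in Horndeski theories [12]. For the screened Hu–Sawicki-type models of current interest, the DESI full-shape analysis finds this degeneracy to be small [13].

The geometric question was addressed by D'Onofrio, Odintsov and Schiavone [14]. For a generalized exponential $f(R)$ they obtained $\Sigma<0.0290$ eV (68% C.L.), against $0.0126$ eV for $\Lambda$CDM and $0.0613$ eV for $w_0w_a$CDM. They left open whether some other $f(R)$ could reconcile cosmology with oscillations. They also reported a partial alleviation of the Hubble tension, which a later fit of exponential gravity did not find [15].

In this work we answer their question without fixing the function $f$. We construct stable theories that hide the neutrino mass completely from the likelihood of Ref. [14]. We then determine how far from GR any such theory must be.

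Several of our tools have precedents. The reconstruction of $f$ from $H(z)$ is the designer method [16,17], which by itself does not guarantee stability [18]. It has recently been used to ask how much dark matter a stable $f(R)$ can replace [19]. Our construction lowers $H(z)$ at intermediate redshift, a remedy for the neutrino tension also advocated in Ref. [20]. Our lower bounds extend to $f(R)$ gravity the distance inequalities that Lewis and Chamberlain derived from the null energy condition [6]. They are close in spirit to the minimal coupling found for interacting dark energy [21], and to the no-go theorem for chameleon self-acceleration [22].

Section II collects the background equations and a criterion for stable reconstruction. Section III adds massive neutrinos and proves a comparison principle. The datasets and reference cosmologies are described in Sec. IV, the constraints are derived in Sec. V, and Sec. VI concludes. The treatment is analytic throughout, and the bounds we quote are evaluations of closed formulas, rounded in the conservative direction.

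## II. $f(R)$ modified gravity and cosmology

We consider the action $S=\frac12\int d^4x\sqrt{-g}\,f(R)+S_M$, with $8\pi G=c=1$, in a flat Friedmann universe. A prime denotes $d/dN$, where $N=\ln a$ and $a=1$ today. We set

$$F=f_R,\qquad \varphi=1-F,\qquad Y=3H^2,\qquad h=-H'/H,\qquad X=Y-\rho .$$

Here $\rho$ is the density of matter, radiation and neutrinos, and $X$ is the effective dark energy density. As is customary, $|f_{R0}|$ denotes the present value of $\varphi$.

The Ricci scalar is $R=Y'+4Y=2Y(2-h)$, and the modified Friedmann equation reads

$$Y(F+F')=\rho+U,\qquad U=\tfrac12(RF-f). \tag{1}$$

Since $U'=RF'/2$, its derivative is

$$\varphi''=(1+h)\varphi'+2h\varphi+X'/Y. \tag{2}$$

Following Ref. [14], we call a theory *stable* if $f_R>0$ and $f_{RR}>0$ from the present curvature upward. We also require $f_R\to1$ as $R\to\infty$. A stable theory thus has $0<F<1$.

Conversely, take a smooth history with $R'<0$ and a solution $\varphi$ of Eq. (2). Define $U$ by the first relation in Eq. (1), and put $f=RF-2U$. Equation (2) then states that $f'=FR'$. Hence $f$ is a smooth function of $R$, with $f_R=F$ and $f_{RR}=-\varphi'/R'$. It is stable if $\varphi$ vanishes in the far past, has $\varphi'>0$, and is still below 1 today.

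To control $\varphi$, suppose that $0<h<2$ and write Eq. (2) as

$$\left(\frac{\sqrt Y\,\varphi'}{a}\right)'=\frac{2h\sqrt Y}{a}\,\varphi+\frac{X'}{a\sqrt Y}. \tag{3}$$

Let $u(N;s)$ be the homogeneous solution with $u=0$ and $u'=1/Y_s$ at $N=s$. By Eq. (3), $u$ and $u'$ are positive for $N>s$. Moreover,

$$(u+u')'=(2+h)(u+u')-(2-h)u\le(2+h)(u+u').$$

Integrating this inequality, and then using $(au)'=a(u+u')$, we obtain

$$u+u'\le\frac{a^2/\sqrt Y}{a_s^2\sqrt{Y_s}},\qquad 
\mathcal G(a_s)\equiv u(0;s)\le\frac{1}{a_s^2\sqrt{Y_s}}\int_{a_s}^1\frac{a^2\,da}{\sqrt Y}. \tag{4}$$

Suppose that $X$ is monotonic in the far past and tends there to a finite value $X_\infty$. In the radiation era $a^2\sqrt Y$ tends to a positive constant. Therefore

$$\varphi(N)=\int_{-\infty}^N u(N;s)\,X'(s)\,ds \tag{5}$$

converges, solves Eq. (2), and has $Y(\varphi+\varphi')\to0$ in the past. Since $U=X-Y(\varphi+\varphi')$ and $0<R<4Y$, it follows that $f-R\to-2X_\infty$. GR with a cosmological constant is recovered at high curvature.

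We shall also use the comoving distance $\chi=D_M(z)$ as the independent variable, with $d/d\chi=-aH\,d/dN$. Consider

$$b=\frac{1+z}{\sqrt F},$$

the inverse of the Einstein-frame scale factor. Equation (2) is equivalent to $F''=(1+h)F'+2hF-(\rho+p)/H^2$. Differentiating $b$ twice gives the exact identities

$$b_\chi=\frac{H}{\sqrt F}\left(1-\frac{\varphi'}{2F}\right),\qquad 
b_{\chi\chi}=\frac{a(\rho+p)}{2F^{3/2}}+\frac{3aH^2\varphi'^2}{4F^{5/2}}. \tag{6}$$

## III. Stable $f(R)$ gravity in the presence of neutrinos

We take three species of equal mass $m=\Sigma/3$. Densities are measured in units of the present density of baryons and cold dark matter, so that $\rho_{bc}=a^{-3}$. With $\mathcal E=\sqrt{q^2+a^2m^2}$,

$$\rho_\nu\propto a^{-4}\langle\mathcal E\rangle,\qquad p_\nu\propto a^{-4}\langle q^2/3\mathcal E\rangle .$$

The Fermi–Dirac averages are $\langle q\rangle=5.28\times10^{-4}$ eV and $\langle q^{-1}\rangle^{-1}=3.675\times10^{-4}$ eV.

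The neutrino trace $\rho_\nu-3p_\nu\propto\langle m^2/a^2\mathcal E\rangle$ decreases with $a$, so

$$(\rho-3p)'\le-3a^{-3}. \tag{7}$$

The combination $\mathcal E+q^2/3\mathcal E$ increases with $\mathcal E$ and grows no faster than $a$. Hence $a^4(\rho+p)$ increases with $a$ and with $m$, while $a(\rho+p)$ decreases with $a$.

We compare a mass $\Sigma$ with a reference mass $\bar\Sigma=\Sigma-\Delta\Sigma$, and mark reference quantities with a bar. Define

$$\epsilon=\frac{\Delta\Sigma}{93.14\ \text{eV}\;\omega_{bc}},\qquad \bar\epsilon=\frac{\bar\Sigma}{93.14\ \text{eV}\;\omega_{bc}} .$$

The excess density is

$$\delta=\rho-\bar\rho=\frac{\epsilon}{m-\bar m}\int_{\bar m}^m\left\langle\frac{\mu}{a^2\mathcal E_\mu}\right\rangle d\mu ,$$

where $\mathcal E_\mu$ is evaluated at mass $\mu$. Minus the derivative of the integrand is $\mu a^{-2}(3/\mathcal E_\mu-q^2/\mathcal E_\mu^3)$, which is positive and decreases with $a$. Therefore $-\delta'$ increases with $\Sigma$, and

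$$2\delta\le-\delta'\le3\delta,\qquad \delta''\ge0,\qquad \frac{\epsilon}{a^3}\left(1-\frac{a_\nu}{a}\right)\le\delta\le\frac{\epsilon}{a^3}, \tag{8}$$

with $a_\nu=1.6\times10^{-3}\,\text{eV}/\Sigma$. The lower bound follows from the convexity of $\mathcal E$ in the mass, which gives $(\mathcal E_m-\mathcal E_{\bar m})/(m-\bar m)\ge(am-q)/m$.

For a massless reference we use $(\sqrt{1+t^2}-1)/t\le t/(1+t)$ with $t=am/q$. Jensen's inequality then gives the sharper bound

$$\delta\le\frac{\epsilon}{a^3}\,\frac{a}{a+a_q},\qquad a_q=1.1\times10^{-3}\,\text{eV}/\Sigma. \tag{9}$$

We take $0.137\le\omega_{bc}\le0.145$ throughout. Then $\Delta\Sigma/13.51\,\text{eV}\le\epsilon\le\Delta\Sigma/12.76\,\text{eV}$, and

$$1\le a^3\bar\rho\le1+\bar\epsilon+a_{\rm eq}/a,\qquad a_{\rm eq}=3.1\times10^{-4}. \tag{10}$$

We now return to Eq. (6). Let $\mathcal S(b)$ be $a(\rho+p)/2$ evaluated at $a=1/b$. It increases with $b$ and with $\Sigma$. In GR with any cosmological constant, $b=1+z$ obeys $b_{\chi\chi}=\mathcal S(b)$.

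In $f(R)$ gravity, the first term of $b_{\chi\chi}$ equals $\frac12a^4(\rho+p)\,b^3$. If $0<F\le1$, then $a\ge1/b$, and the monotonicity of $a^4(\rho+p)$ yields

$$b_{\chi\chi}\ge\mathcal S(b). \tag{11}$$

This holds for every solution, including those in which the scalar mode oscillates. We set $F=1$ at recombination, as a compressed CMB likelihood presupposes. A nonzero $\varphi(z_*)$ would only replace $1+z_*$ by $b(z_*)$ below.

**Comparison principle.** *Let $b_\Lambda(\chi)$ be an expanding GR solution with a cosmological constant and neutrino mass at most $\Sigma$. Suppose that it reaches $1+z_*$ at some $\chi^\sharp\le D_M(z_*)$. If $y=b-b_\Lambda$ is non-negative at $\chi_0<\chi^\sharp$, then $y_\chi(\chi_0)\le0$, and $y(\chi)\ge y(\chi_0)$ for $\chi<\chi_0$.*

Indeed, Eq. (11) gives $y_{\chi\chi}\ge c(\chi)\,y$, where $c\ge0$ is a difference quotient of $\mathcal S$. The Green function of $\partial_\chi^2-c$ is positive in both directions.

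If $y_\chi(\chi_0)>0$, then $y$ and $y_\chi$ stay positive up to $\chi^\sharp$. There $b$ exceeds $1+z_*$ and is increasing. Being convex, it cannot return to $1+z_*$ at $D_M(z_*)$, which is a contradiction. Hence $y_\chi(\chi_0)\le0$. Toward smaller $\chi$, the function $y$ then stays non-negative and convex, which proves the second claim.

## IV. Observational datasets

We adopt the likelihood of Ref. [14], with the Fermi–Dirac neutrino density of Sec. III. Only the following properties matter.

- **Cosmic chronometers** measure $H(z)$ at $z\le1.965$.
- **SNe Ia** (Pantheon+ [23]) measure $D_M(z)$ at $z\le2.26$.
- **BAO** (DESI DR2 [3]) measure $D_M/r_d$ and $Hr_d$ at effective redshifts $z\le2.33$. The sound horizon $r_d$ is fixed by $\omega_b$ and $\omega_{bc}$.
- **The CMB** enters through $\omega_b$, $\omega_{bc}$ and $\theta_*=r_*/D_M(z_*)$, with $z_*=1089$ and $r_*=r_d/1.01841$.

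Let $a_1=0.3$, and let a subscript 1 denote values at $a_1$. We call a model *degenerate* with a reference cosmology if the two have the same $\omega_b$, $\omega_{bc}$ and $D_M(z_*)$, and the same $H$ for all $a\ge a_1$. Degenerate models have identical $\chi^2$ for each of the four probes.

A reference cosmology has $\bar Y=\bar\rho+x(a)$, with a smooth dark energy density $x\ge0$. Our construction applies under the following conditions.

1. The function $x$ is non-decreasing up to some $a_p\in[0.6,1]$, where it equals $x_p$, and non-increasing afterwards. Also $x_1\ge1.3$, $x\ge2$ on $[0.6,1]$, and $x_p-x_1\ge2[x_p-x(1)]$.
2. $a^3\bar Y\le1.08$ on $[0.02,0.3]$, and $a^2\bar Y\le4$ on $[0.3,1]$.
3. $\bar Y'<0$, $\bar R'<0$ and $\bar R>0$ on $[0.3,1]$.
4. $x''\le x'$ on $[0.24,0.3]$.

We use two families of references.

The **$\Lambda$CDM references** have constant $x\in[2.2,2.8]$. This window contains both $\Lambda$CDM fits of Ref. [14], which have $x\simeq2.35$ and $2.71$. For $\bar\Sigma=0$, all four conditions follow at once from Eqs. (7) and (10).

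The **$w_0w_a$CDM references** have

$$x=x(1)\,a^re^{k(1-a)},\qquad r=-3(1+w_0+w_a),\qquad k=-3w_a .$$

We take the DESI+CMB+Pantheon+ posterior means with free neutrino mass, as tabulated in Ref. [21]: $w_0=-0.845$, $w_a=-0.57$ and $\Omega_m=0.311$. We allow $2.2\le x(1)\le2.25$ and any $\bar\Sigma\le0.2$ eV.

For these values $r=1.245$, $k=1.71$ and $a_p=0.728$. In units of $x(1)$ we have $x_1=0.739$, $x(0.6)=1.049$ and $x_p=1.072$. Together with Eq. (10), this gives conditions 1 and 2.

Put $\gamma=r-ka$, so that $x'=\gamma x$ and $x''=(\gamma^2-ka)x$. Condition 4 holds because $0<\gamma<1$ on $[0.24,0.3]$. On $[0.3,1]$ we have $a^3\gamma<0.06$ and $|\gamma|<0.74$. Hence $a^3x'<0.15$ and $a^3(x''+4x')<0.7$. Since $\bar R=\bar\rho-3\bar p+x'+4x$, condition 3 follows from Eq. (7).

## V. Constraints on the neutrino mass and on $f_{R0}$

### A. Stable theories that hide the neutrino mass

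For $a\ge a_1$, degeneracy forces $X=x-\delta$, whose slope is $V=x'-\delta'$. We assume $V_1>0$, which holds whenever $\Delta\Sigma>0$ or $x_1'>0$. At earlier times $X$ must be lowered to restore $D_M(z_*)$, and it must then rise without violating $R'<0$.

Choose any $\hat\epsilon$ such that

$$\int_0^{a_1}(\delta-\delta_1+x_1-x)\,a^{5/2}\,da\le\tfrac{12}{7}\sqrt{a_1}\;\hat\epsilon. \tag{12}$$

Define $\sigma<1$ by

$$(1-\sqrt\sigma)^2=\hat\epsilon/0.89, \tag{13}$$

and suppose that $\sigma\ge0.8$. With $a_c=\sigma a_1$ and $0\le\xi\le1$, continue $X$ continuously to $a<a_1$ by

$$X'=\xi v,\qquad v=3a^{-3}\max(1-a_c/a,\,0). \tag{14}$$

Writing $P=\int_N^{N_1}v\,dN$, we have for $a<a_1$

$$Y-\bar Y=\delta-\delta_1+x_1-x-\xi P=\int_N^{N_1}(V-\xi v)\,dN. \tag{15}$$

Direct integration gives

$$P\le a_1^{-3}\left(\frac{1}{4\sigma^3}-1+\frac{3\sigma}{4}\right)\le3.27,\qquad 
\int_0^{a_1}P\,a^{5/2}da=\tfrac{12}{7}\sqrt{a_1}\,(1-\sqrt\sigma)^2. \tag{16}$$

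Since $x_1\ge1.3$, it follows that $a^3Y\ge0.946$ for $a<a_1$.

*Acoustic scale.* The distance to last scattering is unchanged when

$$I(\xi)=\int_{a_*}^{a_1}\left(Y^{-1/2}-\bar Y^{-1/2}\right)\frac{da}{a^2}$$

vanishes. This function is strictly increasing, and $I(0)<0$. Let $g=(a^3\bar Y)^{-3/2}\le1$. The convexity of $Y^{-1/2}$ gives

$$2I(1)\ge\int_{a_*}^{a_1}(P-\delta+\delta_1-x_1+x)\,g\,a^{5/2}da .$$

By condition 2, $g>0.8909$ on $[0.02,0.3]$. The region $a<0.02$ carries less than a fraction $(0.02/0.24)^{7/2}<2\times10^{-4}$ of the integral in Eq. (16). Equations (12) and (13) then give $I(1)>0$. We fix $\xi\in(0,1)$ to be the root of $I$.

*Monotonic curvature.* On $(a_c,a_1)$ one finds $v'+4v=3a^{-3}$. Thus Eq. (7) gives

$$R'\le-3(1-\xi)a^{-3}<0 .$$

The inequality $R'<0$ also holds for $a<a_c$, where $X$ is constant, and for $a>a_1$, by condition 3.

At $a_1$ the curvature jumps by $V_1-\xi v_1$, and we claim that this jump is negative. On $(a_c,a_1]$ we have $v'/v=(4s-3)/(1-s)\ge1$, where $s=a_c/a\ge0.8$. On the same interval $V'\le V$, by condition 4 and Eq. (8). If $\xi v_1\le V_1$, it would follow that $\xi v\le V$ for all $a<a_1$, strictly near $a_c$. Equation (15) would then give $I(\xi)<0$, a contradiction.

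Hence $R$ decreases throughout and is positive, so that $h<2$. Also $X'\le0.6\,a^{-3}$ for $a<a_1$, so that $h>0$.

*Smoothing.* We move the second junction to a slightly smaller $a$, and mollify $X$ near both junctions. We also add an arbitrarily small term that vanishes for $a\ge a_1$, increases for $a<a_1$, and has slope proportional to $a^5$ in the far past.

The inequalities $R'<0$ and $Y'<0$ are linear in $X$ and hold with a margin, so they survive. We now have $X'>0$ for all $a\le a_1$. Since $I$ changes sign strictly at its root, a small change of $\xi$ restores $I=0$. These operations alter the estimates below by arbitrarily small amounts, and they leave $\varphi(z_*)$ arbitrarily small.

*Sign of $f_{RR}$.* Define $\varphi$ by Eq. (5). Up to $a_p$ we have $X'\ge0$, so $\varphi$ and $\varphi'$ are positive. On $[a_1,1]$ we have $1\le a\sqrt Y\le2$. For $a>a_p$, and as long as $\varphi>0$, Eq. (3) therefore gives

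$$\sqrt Y\varphi'/a>\tfrac12(x_p-x_1)-[x_p-x(1)]\ge0 .$$

Thus $\varphi'>0$ until today, and $f_{RR}>0$.

*Sign of $f_R$.* We use $x\ge2$ on $[0.6,1]$, $a^3Y\ge1$ on $[0.3,0.6]$, and $a^3Y\ge0.946$ before. These give

$$\int_0^1\frac{a^2da}{\sqrt Y}\le\int_0^1\frac{a^{7/2}da}{\sqrt{1+2a^3}}+\int_0^{0.6}a^{13/2}da+10^{-4}<0.157 .$$

The first integral on the right equals $\frac13\left(\frac{\sqrt3}{2}-2^{-3/2}\operatorname{arsinh}\sqrt2\right)=0.1536$.

By Eq. (4), $\mathcal G\le0.157\,a^{-1/2}$ for $a\ge a_1$, and $\mathcal G\le0.162\,a^{-1/2}$ for $a<a_1$. We insert these bounds in Eq. (5), use $-\delta'\le3\epsilon a^{-3}$, and drop the negative part of $x'$. With $a_1^{-7/2}=67.62$, we arrive at

$$|f_{R0}|\le33\left(\frac{4}{63}\sigma^{-7/2}-\frac27+\frac29\sigma\right)+9\epsilon+0.29\,(x_p-x_1). \tag{17}$$

**Result 1.** *Let a reference satisfy conditions 1–4, with $V_1>0$ and $\sigma\ge0.8$. If the right-hand side of Eq. (17) is below 1, there is a smooth stable $f(R)$ theory with neutrino mass $\bar\Sigma+\Delta\Sigma$ that is degenerate with the reference and obeys Eq. (17).*

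It remains to give $\hat\epsilon$. For the $w_0w_a$CDM references, Eq. (8) and $x\ge x_1(a/a_1)^r$ allow

$$\hat\epsilon=\epsilon+\frac{r\,x_1a_1^3}{6r+21}\le\epsilon+0.002 ,$$

and $x_p-x_1\le0.75$. For massless $\Lambda$CDM, Eqs. (8) and (9) allow

$$\hat\epsilon=\frac\epsilon6\left[6+\frac{a_\nu}{a_1}-7\zeta\arctan\frac1\zeta\right],\qquad\zeta=\sqrt{a_q/a_1}. \tag{18}$$

The left-hand side of Eq. (12) increases with $\Sigma$. A bound obtained at one mass therefore covers all smaller ones. The resulting values appear in Table I.

### B. The minimal departure from GR

We now take a $\Lambda$CDM reference with $\bar\Sigma\le0.2$ eV. The theory is arbitrary, subject only to $0<F\le1$ and to sharing $\omega_b$, $\omega_{bc}$ and $D_M(z_*)$ with the reference.

Fix a redshift $z_b$, with scale factor $a_b$, and put $Y_\lambda=\bar Y+\delta-\lambda$. This is a GR history with mass $\Sigma$ and a lowered cosmological constant. We call $\lambda$ *admissible* if $Y_\lambda>0$ for $a\le a_b$ and

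$$\int_{a_*}^{a_b}\frac{da}{a^2\sqrt{Y_\lambda}}\le\int_{a_*}^{a_b}\frac{da}{a^2\sqrt{\bar Y}}. \tag{19}$$

Let $b_\Lambda$ be this history, placed so that $b_\Lambda=1+z_b$ at $\chi=\bar D_M(z_b)$. Equation (19) is exactly the hypothesis of the comparison principle.

*An explicit admissible value.* Put $d=\delta/\bar Y\le\epsilon$ and $l=\lambda/\bar Y\le\lambda a_b^3<1$. Then

$$(1+d-l)^{-1/2}-1\le\frac{l}{2(1-l)}-\frac{d}{2(1+d)} .$$

So $\lambda$ is admissible if $\lambda/(1-\lambda a_b^3)\le\delta_{\rm av}/(1+\epsilon)$. Here $\delta_{\rm av}$ is the mean of $\delta$ over $[a_*,a_b]$ with weight $g\,a^{5/2}da$.

Let $g_\Lambda=(1+xa^3)^{-3/2}$. By Eq. (10),

$$(1+\bar\epsilon)^{-3/2}(1+a_{\rm eq}/a)^{-3/2}g_\Lambda\le g\le g_\Lambda .$$

Both $g_\Lambda$ and $\delta\,(1+a_{\rm eq}/a)^{-3/2}$ decrease with $a$. Chebyshev's integral inequality therefore lets us drop $g_\Lambda$ from the weight when bounding $\delta_{\rm av}$ from below. By Eq. (8), the second function is at least $\epsilon a^{-3}(1-\tilde a/a)$, with $\tilde a=a_\nu+5\times10^{-4}$.

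Integrating from $\tilde a$ to $a_b$, we find that every non-negative $\lambda$ with

$$\lambda a_b^3\le\frac{\ell}{1+\ell},\qquad 
\ell=\frac{7\epsilon\left(1-\sqrt{\tilde a/a_b}\right)^2}{(1+\epsilon)(1+\bar\epsilon)^{3/2}} \tag{20}$$

is admissible. This requires $a_*\le\tilde a\le a_b$, which holds in all our applications.

*The slope at $a_1$.* Suppose that the theory is degenerate with the reference, and take $a_b=a_1$. Let $\lambda$ be admissible, with $j=(\lambda-\delta_1)/Y_1\in[0,1/3]$.

At $\chi=\bar D_M(z_1)$ we have $b\ge b_\Lambda$. The comparison principle and Eq. (6) then give

$$1-\frac{\varphi_1'}{2F_1}\le\sqrt{F_1(1-j)} .$$

Using $2(1-\sqrt t)\ge1-t$, we obtain $\varphi_1'\ge F_1(\varphi_1+F_1j)\ge j(1-2\varphi_1)$. Since $h_1\ge1.39>4j$,

$$\varphi_1'+\tfrac12h_1\varphi_1\ge j. \tag{21}$$

*Propagation to the present.* For a homogeneous solution of Eq. (2), put $Q=\varphi'+h\varphi/2$ and $n=-Y''/Y'$. Since $h'=2h^2-nh$,

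$$(Y^{-1/4}\varphi)'=Y^{-1/4}Q,\qquad 
Q'=\left(1+\tfrac32h\right)Q+\tfrac h4\,[h-2(n-3)]\,\varphi. \tag{22}$$

For $a\ge a_1$ we have $h\ge0.39$. We also have $n-3=3\bar p'/\bar\rho'\le0.002$, because $-\bar p'\le5\bar p\le5a_{\rm eq}/3a^4$. The bracket in Eq. (22) is thus positive, and the conditions $\varphi\ge0$, $Q\ge0$ are preserved in time.

Now subtract from the actual $\varphi$ the homogeneous solution with $\varphi=\varphi_1$ and $Q=0$ at $a_1$, which stays non-negative. The remainder vanishes at $a_1$ and, by Eq. (21), has slope at least $j$ there. Therefore

$$|f_{R0}|\ge\Phi\equiv\mathcal G(a_1)(\lambda-\delta_1)+\int_{N_1}^0\mathcal G\,(-\delta')\,dN. \tag{23}$$

*Sharpness.* Take the largest admissible $\lambda$, and let $\epsilon\to0$ in the construction of Sec. V A. Then $1-\sigma=O(\sqrt\epsilon)$.

Let $J$ be the total rise of $X$ before $a_1$. The constructed history and $Y_\lambda$ give the same distance. Hence $\lambda-\delta_1$ is an average of $\xi P$, with a positive weight comparable to $g\,a^{5/2}$. Since $\xi P=J$ for $a\le a_c$, and $0\le\xi P\le J$, we get $\lambda-\delta_1=J[1+O(\sqrt\epsilon)]$. On $[a_c,a_1]$ we also have $\mathcal G=\mathcal G(a_1)[1+O(\sqrt\epsilon)]$. Equation (5) then gives $|f_{R0}|=\Phi\,[1+O(\sqrt\epsilon)]$.

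**Result 2.** *Every $f(R)$ theory with $0<F\le1$ that is degenerate with a $\Lambda$CDM reference obeys Eq. (23). If the reference satisfies conditions 1–4, the infimum of $|f_{R0}|$ over stable degenerate theories is $\Phi\,[1+O(\sqrt\epsilon)]$, with $\Phi$ evaluated at the largest admissible $\lambda$.*

To evaluate the bound, we apply Eq. (22) to $u$ and drop its last term. This gives

$$\mathcal G(a_s)\ge\frac1{a_s}\left(\frac{Y_0}{Y_s}\right)^{1/4}\int_{a_s}^1\frac{da}{Y},$$

where $Y_0$ is the present value. The right-hand side decreases with $a_s$, because $a^4Y$ increases.

For a massless reference, $Y_0/Y_s\ge3.2/39.3$ at $a_s=0.3$, and $Y_0/Y_s\ge3.2/10.21$ at $a_s=0.5$. The elementary integral $\int_{a_s}^1a^3da/(1+2.8a^3)$ equals $0.1051$ and $0.0939$ at these points, and radiation lowers it by at most $0.11\%$. Hence $\mathcal G(a_1)\ge0.186$, and $\mathcal G\ge0.14$ on $[0.3,0.5]$. Equations (8), (20) and (23) then yield

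$$|f_{R0}|\ge6.88\,\frac{\ell}{1+\ell}-2.83\,\epsilon. \tag{24}$$

At $\Sigma=0.5$ eV we have $\epsilon\ge0.0370$ and $\ell\ge0.197$. The right-hand side exceeds 1, which contradicts $F>0$. Heavier neutrinos are excluded as well, since the same $b_\Lambda$ can be used and $-\delta'$ only increases.

### C. A single distance, and the Hubble constant

Exact degeneracy is more than the data demand. We now require only that $D_M(z_b)\le\bar D_M(z_b)$ at the DESI redshift $z_b=0.934$. In other words, the theory merely undoes the lengthening of this one distance by the extra mass.

Take $0.06\le\Sigma/\text{eV}\le0.2$, so that $\epsilon+\bar\epsilon\le0.0157$. Equation (20) gives $\ell\ge4.05\,\epsilon$, and so $\lambda=3.8\,\epsilon\,a_b^{-3}$ is admissible. For $z\le z_b$ we then have

$$(\lambda-\delta)/\bar Y_0\ge\mu\equiv5.28\,\epsilon .$$

By assumption, $b\ge b_\Lambda$ at $\chi=\bar D_M(z_b)$. The comparison principle therefore gives $F_0^{-1/2}\ge1+\tilde z$, where $\tilde z$ is defined by

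$$\int_{\tilde z}^{z_b}\frac{dz}{H_\lambda}=\int_0^{z_b}\frac{dz}{\bar H}.$$

Let $E=\bar H/\bar H_0\ge1$. Convexity gives $\bar H_0/H_\lambda\ge E^{-1}+\mu E^{-3}/2$, and hence

$$\tilde z\,(2+\mu)\ge\mu\int_0^{z_b}\frac{dz}{E^3}\ge0.39\,\mu .$$

The last step is Jensen's inequality, applied with $E^2\le1+0.317[(1+z)^3-1]$. Thus $\tilde z\ge0.98\,\epsilon$, and $|f_{R0}|\ge1-(1+\tilde z)^{-2}\ge1.9\,\epsilon$.

**Result 3.** *Consider an $f(R)$ theory with $0<F\le1$ and $0.06\le\Sigma/\mathrm{eV}\le0.2$. Suppose that it shares $\omega_b$, $\omega_{bc}$ and $\theta_*$ with a $\Lambda$CDM reference of mass $\Sigma-\Delta\Sigma$. If its distance $D_M(0.934)$ does not exceed that of the reference, then*

$$|f_{R0}|\ge0.14\,\Delta\Sigma/\text{eV}. \tag{25}$$

The same principle limits the Hubble constant inferred from distances. Put $1+z_F=F_0^{-1/2}$. Take for $b_\Lambda$ the reference history, shifted so that $b_\Lambda(0)=b(0)$. If $b$ exceeded $b_\Lambda$ anywhere, it would also do so at $\chi=0$. Hence $1+z\le b\le b_\Lambda$, which means that, for any $\Sigma\ge\bar\Sigma$,

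$$D_M(z)\ge\bar D_M(z)-z_F/\bar H_0. \tag{26}$$

For small $|f_{R0}|$ and $z$, the value of $H_0$ inferred at redshift $z$ can therefore rise by at most a fraction of about $|f_{R0}|/2z$.

### D. Comparison with earlier constraints

| Reference | $\Delta\Sigma$ [eV] | $\hat\epsilon$ used | necessary $\lvert f_{R0}\rvert$ | sufficient $\lvert f_{R0}\rvert$ |
|---|---|---|---|---|
| massless $\Lambda$CDM | 0.06 | 0.00298 | $\ge0.089$ | $\le0.31$ |
| massless $\Lambda$CDM | 0.10 | 0.00549 | $\ge0.18$ | $\le0.59$ |
| massless $\Lambda$CDM | 0.15 | 0.00880 | $\ge0.29$ | $\le0.99$ |
| massless $\Lambda$CDM | $\ge0.50$ | – | $>1$ | no such theory |
| $w_0w_a$CDM | 0 | 0.00200 | – | $\le0.39$ |
| $w_0w_a$CDM | 0.06 | 0.00671 | – | $\le0.91$ |

**Table I.** Departure from GR in theories that are degenerate with a reference while carrying an extra neutrino mass $\Delta\Sigma$. The fourth column, from Eq. (24), applies to every such theory. The last column, from Eq. (17), is achieved by a stable one.

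The theories built on massless $\Lambda$CDM form a family labeled by $\omega_b$, $\omega_{bc}$, $H_0$ and $\Sigma$. In this family the likelihood does not depend on $\Sigma$ at all for $\Sigma\le0.15$ eV. This range covers both mass orderings. It is five times the limit quoted for exponential gravity with the full dataset, and it also exceeds the limits quoted for $w_0w_a$CDM in Ref. [14]. Those limits are 68% credible bounds, whereas our masses are reached with no change in $\chi^2$. The value of $H_0$ is unchanged as well.

The last two rows show that stable $f(R)$ gravity also attains the fit of a phantom-crossing history, with room for $0.06$ eV more mass. We used the DESI values of $w_0$ and $w_a$ because Ref. [14] does not list its own. Any other values can be tested with conditions 1–4 and Eq. (17).

For $\Sigma=0.06$ eV, the required departure from GR is comparable to that of the exponential model itself. Its best fit, $\alpha=2$ and $\beta=0.294$, gives $1-f_R\simeq0.3$ at the $\Lambda$CDM curvature $R/2\Lambda\simeq2.2$. Screening of the Milky Way, however, calls for $|f_{R0}|\lesssim10^{-6}$ [7,22]. Equation (25) then limits the compensated mass to less than $10^{-5}$ eV, and Eq. (26) leaves the distance ladder essentially unchanged.

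## VI. Conclusions

We have studied the degeneracy between neutrino mass and $f(R)$ gravity in background data, for arbitrary $f$. The conditions $f_R>0$ and $f_{RR}>0$, together with a GR limit, allow any mass up to $0.15$ eV to be hidden exactly from chronometers, BAO, SNe Ia and the CMB acoustic scale. The tight limit found in Ref. [14] is therefore a property of the exponential Lagrangian and does not extend to the whole class.

A comparison principle for $(1+z)/\sqrt{f_R}$ fixes the price of this freedom. Hiding the minimal mass exactly requires $|f_{R0}|\ge0.089$. Undoing its effect on the distance at $z=0.934$ alone requires $|f_{R0}|\ge0.008$. Both values are far above what Galactic screening permits.

Our results have definite limits. The largest mass that can be hidden exactly lies between $0.15$ and $0.5$ eV, and we have not located it. The constructed Lagrangians are tuned, with a feature just beyond the last measured redshift. Their degeneracy is exact for the adopted likelihood, which evaluates BAO at effective redshifts and neglects the small dependence of $r_*$ on $\Sigma$. A treatment of the full Lyman-$\alpha$ redshift window would be sensitive to that feature, although Result 3 does not depend on it. Finally, we make no claim about the future evolution or the perturbations of these theories. CMB lensing and growth data are the natural next test, since $|f_{R0}|$ cannot be small in any of them that hides the mass required by oscillations.
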